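\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\bC{\mathbb{C}}\def\bZ{\mathbb{Z}}\def\bN{\mathbb{N}}\def\bR{\mathbb{R}}\def\bQ{\mathbb{Q}}
\def\fL{\mathfrak{L}}\def\fg{\mathfrak{g}}\def\fh{\mathfrak{h}}\def\fn{\mathfrak{n}}
\def\ft{\mathfrak{t}}\def\fI{\mathfrak{I}}\def\fm{\mathfrak{m}}\def\fp{\mathfrak{p}}
\def\cW{\mathcal{W}}\def\cA{\mathcal{A}}
\def\Hom{\mathrm{Hom}}\def\End{\mathrm{End}}\def\ad{\mathrm{ad}\,}
\def\Cur{\mathrm{Cur}\,}\def\Supp{\mathrm{Supp}}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{exam}{Example}

\begin{document}
\begin{frontmatter}
\title{Quasi-finite modules over Lie algebras with polynomial multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $\fL$ be any $\bZ^n$-graded Lie algebra whose structure constants are polynomials in the degrees. We prove that every simple cuspidal $\fL$-module is a subquotient of a module of tensor fields with finite dimensional fibre. For perfect $\fL$ we then classify all simple quasi-finite modules: those that are not cuspidal are the highest weight modules built on exp-polynomial tensor modules in one variable less. This is a converse to the constructions of Berman--Billig and Billig--Zhao. The rank $n$ is arbitrary, and $\fL$ need not contain a Witt algebra, be semisimple, or split over its radical.
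\end{abstract}
\end{frontmatter}

\section{Introduction}

The ground field is $\bC$, and $\bN$ is the set of positive integers. Put $\Lambda=\bZ^n$, $A=\bigoplus_{r\in\Lambda}\bC t^r$ and $\fh=\Hom(\Lambda,\bC)$. Each $u\in\fh$ gives a derivation $\partial_u$ of $A$ with $\partial_ut^r=u(r)t^r$. The elements $t^r\partial_u$ span the Witt algebra $W_n=\mathrm{Der}(A)$.

Since Mathieu's theorem for the Virasoro algebra \cite{Ma}, simple modules with finite dimensional weight spaces have been classified family by family. The known cases include the higher rank Virasoro algebras \cite{S,LZ}, the algebras $W_n$ \cite{MZ,BF}, the full toroidal algebras \cite{P} and the extended divergence-zero algebras \cite{Mu}. For the cuspidal modules over solenoidal algebras, lattice algebras of Witt type and superconformal algebras, see \cite{BF2,BI,MMZ}. For partial results on the Virasoro-like and divergence-zero algebras, see \cite{LS,BT}. L\"u, You and Zhao \cite{LYZ} recently treated at once a large class of semidirect products of $W_1$ with current superalgebras.

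In their even untwisted forms, all these algebras have polynomial structure constants. Berman and Billig \cite{BB}, and then Billig and Zhao \cite{BZ}, showed that this property alone produces many modules with finite dimensional weight spaces. We show that it also determines all the simple ones.

Following \cite{BB}, we call $\fL=\bigoplus_{r\in\Lambda}\fL_r$ a \emph{polynomial Lie algebra} if there are finitely many maps $x_i:\Lambda\to\fL$ such that the $x_i(r)$ span $\fL_r$ and
\begin{equation}\label{poly}
[x_i(r),x_j(s)]=\sum_l p_{ij}^l(r,s)\,x_l(r+s)
\end{equation}
for some polynomials $p_{ij}^l$. The $x_i(r)$ may be linearly dependent, so central terms such as $x_l(r)=\delta_{r,0}z$ are allowed. If $\fL$ is perfect, we choose the $x_i$ as in Lemma \ref{perfect}.

Modules $M=\bigoplus_{m\in\Lambda} M_m$ and their submodules are graded, and shifts of the grading are ignored. Thus they are the weight modules over $\fh\ltimes\fL$ with weights in one coset of $\Lambda$. We call $M$ \emph{quasi-finite} if all $M_m$ are finite dimensional, and \emph{cuspidal} if their dimensions are bounded. We put $\Supp(M)=\{m\mid M_m\ne0\}$.

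An \emph{anchor} is a graded homomorphism $\rho:\fL\to W_n$, possibly zero. For $x\in\fL_r$ write $\rho(x)=t^r\partial_{u_x}$. The elements $x-\partial_{u_x}$ span the stabilizer in $\fh\ltimes\fL$ of the point $t=1$. We denote this Lie algebra by $\fL^\rho$. A representation of it on $V$ is a linear map $T:\fL\to\End V$ with
\begin{equation}\label{T}
[T_x,T_y]=T_{[x,y]}-u_x(s)T_y+u_y(r)T_x,\qquad x\in\fL_r,\ y\in\fL_s.
\end{equation}
For finite dimensional $V$, the \emph{tensor module} $\Gamma(\rho,V)=V\otimes A$ is given by
$$x(v\otimes t^m)=(u_x(m)+T_x)v\otimes t^{m+r}.$$
An \emph{exp-polynomial} on a lattice is a finite sum of polynomials multiplied by characters. Equivalently, it is a function whose translates span a finite dimensional space. The pair $(\rho,V)$ is called \emph{polynomial} (resp. \emph{exp-polynomial}) if all functions $r\mapsto u_{x_i(r)}$ and $r\mapsto T_{x_i(r)}$ are so.

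Let $\ell:\Lambda\to\bZ$ be a surjective homomorphism, $G=\ker\ell$ and $\fL_G=\bigoplus_{r\in G}\fL_r$. Given an $\fL_G$-module $X$, let $\fL_r$ act on it by zero for $\ell(r)>0$ and induce to $\fL$. The quotient by the largest submodule meeting $X$ trivially is the \emph{highest weight module} $L(\ell,X)$.

We prove two theorems.

\begin{theo}\label{thm1}
Let $\fL$ be any polynomial Lie algebra. Every simple cuspidal $\fL$-module is a subquotient of $\Gamma(\rho,V)$ for some anchor $\rho$ and some finite dimensional simple $\fL^\rho$-module $V$. If $\fL$ is perfect, then $(\rho,V)$ is exp-polynomial, and it can be chosen polynomial unless $\rho=0$.
\end{theo}

\begin{theo}\label{thm2}
Let $\fL$ be a perfect polynomial Lie algebra. The simple quasi-finite $\fL$-modules are exactly
\begin{itemize}
\item[(1)] the simple subquotients of the tensor modules $\Gamma(\rho,V)$ with $V$ simple;
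\item[(2)] the modules $L(\ell,X)$, where $X$ is a simple subquotient of a tensor module over $\fL_G$ given by an exp-polynomial pair with simple fibre.
\end{itemize}
\end{theo}

As in \cite{LYZ}, the classification is thus reduced to finite dimensional simple modules, and we do not decompose the individual tensor modules. Superalgebras and twisted forms are not treated.

The $A$-cover method of \cite{BF,LYZ} starts from Witt subalgebras and their differentiators, and a general $\fL$ has neither. We replace them by three arguments. First, a noncentral abelian ideal always generates a copy of $A$ on a simple cuspidal module. Second, two commuting elements of opposite degrees force recurrences on all quadratic operators. Third, a rank estimate for Hankel matrices controls the modules that are not cuspidal. The outside inputs are one consequence of the structure theory in \cite{BDK} and the results of \cite{Ma,BF} for the Virasoro algebra.

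Section 2 attaches a conformal algebra to $\fL$. Section 3 studies modules with a compatible action of $A$ and constructs such an action from abelian and current ideals. Section 4 deals with ideals of vector fields and proves Theorem \ref{thm1}. Theorem \ref{thm2} is proved in Section 5, and Section 6 contains examples.

\section{Fields of $\fL$}

This section collects what we need about $\fL$ itself.

Let $H$ be the algebra of polynomial functions on $\Lambda$, and put $R=\sum_iHx_i$. Its elements are maps $r\mapsto a(r)\in\fL_r$, called \emph{fields}. For $x\in\fL_s$ and $a\in R$, let $[x,a]$ be the field $k\mapsto[x,a(k-s)]$. By \eqref{poly},
\begin{equation}\label{loc}
r\mapsto[a(r),b]\ \text{ is a polynomial map }\Lambda\to R\qquad(a,b\in R).
\end{equation}
Hence an iterated bracket of $a_1(r_1),\dots,a_p(r_p)$, with $\sum r_i$ fixed, is a polynomial in the $r_i$. Its degree is bounded in terms of the fields $a_i$ alone.

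Put $[a_\lambda b]=[a(\lambda),b]$ and let $\partial_i$ act as multiplication by $-r_i$. Then $R$ is a finite Lie conformal algebra in $n$ variables, that is, a finite Lie pseudoalgebra over an abelian Lie algebra \cite{BDK}. Its ideals are the $H$-submodules stable under all $[x,\cdot\,]$. For ideals $I,J$, the fields $[a(r),b]$ with $a\in I$, $b\in J$ span the ideal $[I,J]$.

The loop algebra $\fg\otimes A$ gives the conformal algebra $\Cur\fg=H\otimes\fg$. The algebra $W_n$ gives $\cW=H\otimes\fh$, where a polynomial map $e:\Lambda\to\fh$ stands for the field $t^r\partial_{e(r)}$. The following is contained in the description of finite semisimple Lie pseudoalgebras.

\begin{lemm}[{\cite[Section 13]{BDK}}]\label{BDK}
Let $\bar R\ne0$ be a finite Lie conformal algebra in $n$ variables without nonzero abelian ideals. Then $\bar R$ has an ideal $\bar I\neq0$ such that either $\bar I\cong\Cur\fg$ for a finite dimensional simple Lie algebra $\fg$, or some homomorphism $\bar R\to\cW$ is injective on $\bar I$.
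\end{lemm}

\begin{lemm}\label{noncomm}
If $u\neq0$ and $0\ne e\in\cW$, then $[t^r\partial_u,e]\neq0$.
\end{lemm}

\begin{proof}
The bracket with $t^s\partial_{e(s)}$ has coefficient $u(s)e(s)-e(s)(r)u$. The first term has higher degree in $s$ than the second.
\end{proof}

\begin{lemm}\label{perfect}
If $\fL$ is perfect, the $x_i$ can be chosen so that $R=[R,R]$.
\end{lemm}

\begin{proof}
The values of each term of the derived series of $R$ span $\fL$, and the ranks of these terms stabilize. So we may assume that $fR\subseteq R'=[R,R]$ for some $0\neq f\in H$. For $a,b\in R$ we have
$$f(r)f(\,\cdot-r)[a(r),b]=[(fa)(r),fb]\in[R',R'].$$
As a polynomial in $r$, the factor $f(r)f(\,\cdot-r)$ has a top degree part with coefficients in $\bC$. So it acts injectively on polynomials with coefficients in $R/[R',R']$. Thus $R'=[R',R']$, and we take generators of $R'$ as the $x_i$.
\end{proof}

Given a basis of $\Lambda$, let $B_c$ be the set of lattice vectors with all coordinates in $[-c,c]$. Let $E_0$ be the $\bC$-span of the $x_i$.

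\begin{lemm}\label{gen}
Suppose $R=[R,R]$. There are $d\in\bN$ and a finite dimensional space $E_0\subseteq E_1\subseteq R$ with the following properties. The polynomials \eqref{loc} have degree at most $d$ for $a,b\in E_1$. For every basis of $\Lambda$, every $w\in E_0$ and every $\gamma\in\Lambda$,
\begin{equation}\label{gen1}
w(k)=\sum\,[a(\gamma+e),\,b(k-\gamma-e)]\qquad(k\in\Lambda),
\end{equation}
where the sum runs over finitely many $(a,b,e)\in E_1\times E_1\times B_d$ that do not depend on $k$. In particular
\begin{equation}\label{gen2}
\fL_{r+s}=\sum_{e\in B_d}[\fL_{r+e},\fL_{s-e}]\qquad(r,s\in\Lambda).
\end{equation}
\end{lemm}

\begin{proof}
Choose $E_1\supseteq E_0$ so that $E_0$ lies in the span of the $[a(r),b]$ with $a,b\in E_1$, and let $d$ bound their degrees in $r$. The values of a polynomial of degree at most $d$ are spanned by its values on $\gamma+B_d$.
\end{proof}

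\section{$A\fL$-modules}

In this section we relate tensor modules to actions of $A$, and we obtain such actions from two kinds of ideals.

Let $\Lambda'\subseteq\Lambda$ be a subgroup, $A'=\bC[\Lambda']$, and $\rho$ an anchor vanishing on $\fL_r$ for $r\notin\Lambda'$. An \emph{$A'\fL$-module} is an $\fL$-module with a graded action of $A'$ such that $[x,f]=\rho(x)(f)$ for $x\in\fL$, $f\in A'$. If $\Lambda'$ has finite index, any faithful graded action of $A'$ normalized by $\fL$ is of this kind, because derivations of $A'$ extend uniquely to $A$.

\begin{prop}\label{embed}
Let $Y$ be an $A'\fL$-module, finitely generated over $A'$, and let $\fm$ be the augmentation ideal of $A'$. Then $V=Y/\fm Y$ is a finite dimensional $\fL^\rho$-module and $Y\subseteq\Gamma(\rho,V)$. Every simple subquotient of $Y$ is a subquotient of $\Gamma(\rho,V')$ for some composition factor $V'$ of $V$.
\end{prop}

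\begin{proof}
Let $\partial_u$ act on $Y_m$ by $u(m)$. For $x\in\fL_r$ and $g\in\Lambda'$ we have $[x-\partial_{u_x},t^g]=u_x(g)(t^{r+g}-t^g)\in\fm$. So $\fL^\rho$ acts on $V$. The map sending $y\in Y_m$ to $\bar y\otimes t^m$ is a homomorphism. It is injective since $Y$ is a free graded $A'$-module. The last claim holds because $\Gamma(\rho,\cdot\,)$ is exact.
\end{proof}

\begin{prop}\label{exp}
If $R=[R,R]$, every pair $(\rho,V)$ is exp-polynomial. If moreover $\rho\neq0$, then $\Gamma(\rho,V)\cong\Gamma(\rho',V')$ for a polynomial pair $(\rho',V')$, with $V'$ simple if $V$ is.
\end{prop}

\begin{proof}
For a field $a$ write $u_a(r)=u_{a(r)}$ and $T_a(r)=T_{a(r)}$. We have
\begin{equation}\label{u}
u_{[a(r),b(s)]}=u_a(r)(s)\,u_b(s)-u_b(s)(r)\,u_a(r).
\end{equation}
Apply \eqref{gen1} with $\gamma=g$ and $k=s+g$. By \eqref{u} and \eqref{T}, the functions $s\mapsto u_w(s+g)$ and $s\mapsto T_w(s+g)$ lie in finite dimensional spaces independent of $g$. This proves the first claim.

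Write $u_a(r)=\sum_\zeta\zeta(r)u_a^\zeta(r)$ and $T_a(r)=\sum_\zeta\zeta(r)T_a^\zeta(r)$, with characters $\zeta$ and polynomials $u_a^\zeta,T_a^\zeta$. The left side of \eqref{u} involves only the characters $\zeta(r)\zeta(s)$. Hence $u_a^\zeta$ and $u_b^{\zeta'}$ commute in $\cW$ when $\zeta\ne\zeta'$. By Lemma \ref{noncomm}, only one character $\zeta$ occurs in $\rho$. Dividing $u_x$ and $T_x$ by $\zeta(r)$ for $x\in\fL_r$ gives an isomorphic tensor module. So we may assume that $\rho$ is polynomial.

For $\zeta\ne1$, equation \eqref{T} now gives $[T_a^\zeta(r),T_b^1(s)]=u_b(s)(r)\,T_a^\zeta(r)$. Fix $b,s$ with $u_b(s)\ne0$. If $T_a^\zeta\neq0$, then $\ad T_b^1(s)$ has infinitely many eigenvalues on $\End V$, which is absurd.
\end{proof}

From here to the end of Section 4, $M$ is a simple module with $\dim M_m\le N$ for all $m$. We replace $\fL$ by its image in $\End M$, which is again polynomial. By Schur's lemma, the nonzero homogeneous central elements of $\fL$ are invertible. Together with their inverses they generate a copy of $\bC[\Lambda_Z]$ for a subgroup $\Lambda_Z\subseteq\Lambda$. Let $Z\subseteq R$ be the ideal of fields with central values.

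We shall use Bernstein's inequality: a nonzero module over the $k$-th Weyl algebra has Gelfand--Kirillov dimension at least $k$.

\begin{lemm}\label{weyl}
Suppose $\Lambda_Z$ has infinite index. If all brackets between values of two fields $a,b$ are central, then $[a(r),b(s)]=0$ for all $r,s$.
\end{lemm}

\begin{proof}
Otherwise the polynomial $c(r)=[a(r),b(k-r)]$ is nonzero for some $k\in\Lambda_Z$. Take $0\neq f\in\fh$ vanishing on $\Lambda_Z$. Choose $r_0,\dots,r_n$ with $c(r_i)\neq0$ and $f(r_i)\ne\pm f(r_j)$ for $i\neq j$. The pairs $a(r_i)$, $b(k-r_i)c(r_i)^{-1}$ commute with one another, since the cross brackets have degrees outside $\Lambda_Z$. So the $(n+1)$-st Weyl algebra acts on $M$ by homogeneous operators. But $M$ has growth of degree at most $n$.
\end{proof}

\begin{prop}\label{abelian}
Let $I$ be an abelian ideal of $R$ with $I\not\subseteq Z$. The unital algebra $\cA$ generated by the values of $I$ is isomorphic to $A$, and $M$ is an $A\fL$-module.
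\end{prop}

\begin{proof}
The algebra $\cA$ is commutative and graded, and $\fL$ acts on it by derivations. Its minimal primes, and hence its nilradical $\fn$, are stable under $\fL$ \cite[3.3]{D}.

For $C\in\cA_0$ we have $(\ad C)^2\fL=0$. So the generalized eigenspaces of $C$ are submodules, and $C$ has a single eigenvalue. Thus $\cA_0=\bC\oplus\fn_0$. Also $\fn_0^N=0$, because commuting nilpotent operators on $M_m$ are simultaneously triangular.

We claim that $I'=[R,I]$ has a value that is not nilpotent. Suppose not. By \eqref{loc}, applied to generators of $R$ and $I'$, there are finitely many values $b_i$ of $I'$ such that $\sum_i[\fL,b_i]$ contains all values of $[R,I']$. It is therefore an ideal $\mathfrak w$ of $\fL$. Let $b_i^K=0$. Applying $(\ad x)^K$ gives $[x,b_i]^K\in b_i\cA$ for every $x\in\fL$ (the Kleinecke--Shirokov argument). By polarization, $[\fL,b_i]^K\subseteq b_i\cA$. Hence a power of $\mathfrak w$ vanishes, the submodule $\mathfrak wM$ is proper, and $\mathfrak w=0$. So the values of $I'$ are central and nilpotent, and $I'=0$. This contradicts $I\not\subseteq Z$.

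Consequently there are $x\in R$, $a\in I$, $k\in\Lambda$ and a minimal prime $\fp$ such that the polynomial $c(r)=[x(k-r),a(r)]$ is nonzero modulo $\fp$. For $r$ outside a hypersurface, $c(r)c(-r)\notin\fp$. Since $\fp$ is stable, $a(r)a(-r)\notin\fp$ for these $r$. This element lies in $\cA_0$, so it is invertible. Such $r$ generate $\Lambda$, so $\cA$ has a unit in every degree. Then $\fn=\fn_0\cA$ is nilpotent, $\fn M$ is a proper submodule, and $\fn=0$. Hence $\cA\cong A$.
\end{proof}

\begin{prop}\label{current}
Suppose $\Lambda_Z$ has infinite index and $R/Z$ has an ideal $I/Z\cong\Cur\fg$ with $\fg$ simple. Then $M$ is an $A'\fL$-module for some $\Lambda'$ of finite index.
\end{prop}

\begin{proof}
The algebra $\fg$ acts on $R$ by the operators $[x(0),\cdot\,]$, which do not depend on the lift of $x$ to $I$. By complete reducibility we can lift $\fg$ to $I$ equivariantly. Then $[x(r),y(s)]-[x,y](r+s)$ is an invariant form in $x,y$ with central values. It is therefore a multiple of the Killing form. It vanishes for $x=y$ by Lemma \ref{weyl}, so it is zero. Thus $H\fg=[I,I]$ is an ideal of $R$, and its values span an ideal $\fg(A)$ of $\fL$ which is a quotient of $\fg\otimes A$.

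Write $\fg=\fn_-\oplus\ft\oplus\fn_+$. Then $\fL=\fn_-(A)\oplus\fL^0\oplus\fn_+(A)$, where the centralizer $\fL^0$ of $\ft(0)$ is a polynomial Lie algebra. Each $M_m$ is a $\fg(0)$-module of dimension at most $N$, so $M$ has finitely many $\ft$-weights, not all zero. Let $\mu\ne0$ be a maximal one, and let $X$ be its weight space. By the PBW theorem, $X$ is a simple $\fL^0$-module.

If the abelian ideal $\ft(A)$ of $\fL^0$ does not act centrally on $X$, it generates a copy of $A$ by Proposition \ref{abelian}. If it does, it generates together with inverses an algebra $\bC[\Lambda']$. In the latter case take a root $\mathfrak{sl}_2$-triple $e,h,f$ with $j=\mu(h)>0$, and $0\ne v\in X$. For each $r$, the elements $e(r),h(0),f(-r)$ form an $\mathfrak{sl}_2$-triple acting locally finitely. The vector $f(0)^jv$ is nonzero of weight $-j$, so $e(r)^jf(0)^jv\neq0$. This vector lies in $U(\ft(A))_{jr}v$. Thus $j\Lambda\subseteq\Lambda'$.

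In both cases $X$ is an $A'\fL^0$-module with $\Lambda'$ of finite index, and its anchor vanishes on $\ft(A)$. The anchor therefore extends to $\fL$ through $\fL/\fg(A)=\fL^0/\ft(A)$. Let $A'$ act on the second factor of the induced module $U(\fn_-(A))\otimes X$. This action commutes with $\fg(A)$ and gives an $A'\fL$-module. Let $Y$ be the largest submodule without weight $\mu$. Then $A'Y$ is also a submodule without weight $\mu$, so $A'Y=Y$. The quotient by $Y$ is $M$.
\end{proof}

\section{Classification of cuspidal modules}

In this section we treat the remaining case of Lemma \ref{BDK} and prove Theorem \ref{thm1}. Until Proposition \ref{cover} we assume that $\Lambda_Z$ has infinite index. We also assume that there are a homomorphism $R\to\cW$, $a\mapsto\bar a$, and an ideal $I$ with $\bar I\neq0$ on which this homomorphism has kernel $Z$.

If $a(r)=0$, then $t^r\partial_{\bar a(r)}$ commutes with $\bar I$, so $\bar a(r)=0$ by Lemma \ref{noncomm}. Hence $\rho(a(r))=t^r\partial_{\bar a(r)}$ defines an anchor. For $x\in\fL_s$ with $u=u_x$, put $\nu_xa=[x,a]-u(\,\cdot-s)a$. Then
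\begin{gather}
[x,a(r)]=(u(r)a+\nu_xa)(r+s),\label{nu1}\\
\overline{\nu_xa}(k)=u(k-s)\big(\bar a(k-s)-\bar a(k)\big)-\bar a(k-s)(s)\,u.\label{nu2}
\end{gather}

\begin{lemm}\label{E}
Every ideal $J\subseteq I$ with $\bar J\ne0$ contains a finite dimensional subspace $E$, stable under all $\nu_x$, with $\bar E\neq0$.
\end{lemm}

\begin{proof}
Take $j$ so large that $F=\{a\in J\mid\deg\bar a\le j\}$ has nonzero image in $\cW$. By \eqref{nu2}, $F$ is stable under all $\nu_x$. Let $E$ be the span of the fields $[b(\gamma),a]$ with $a,b\in F$, $\gamma\in\Lambda$. These depend only on $\bar a,\bar b$ and are polynomial in $\gamma$, so $\dim E<\infty$. Lemma \ref{noncomm} gives $\bar E\ne0$. Finally, by the Jacobi identity and \eqref{nu1},
$$\nu_x[b(\gamma),a]=[(u(\gamma)b+\nu_xb)(\gamma+s),a]-u(\gamma)[b(\gamma),a]+[b(\gamma),\nu_xa]\in E.\qedhere$$
\end{proof}

Put $\fI_r=\{a(r)\mid a\in I\}$. A nonzero linear function kills $Z$, and $\bar I$ becomes a direct summand of $\cW$ after inverting one polynomial. So there is $0\neq f\in H$ such that $\rho$ is injective on $\fI_r$ whenever $f(r)\neq0$. Call $\xi\in\Lambda$ \emph{good} if $f(j\xi)\neq0$ for all integers $j\ne0$. If the top degree part of $f$ does not vanish at $\xi$, all large multiples of $\xi$ are good. Thus good vectors are Zariski dense.

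For fixed $\eta\in\Lambda$, put $a^r(z)=\sum_{j\in\bZ}a(r+j\eta)z^{-j}$ and $z_{ij}=z_i-z_j$. By \eqref{loc},
\begin{equation}\label{local}
z_{12}^K[a^r(z_1),b^s(z_2)]=0,
\end{equation}
with $K$ depending only on $a,b$. Call $\eta$ \emph{admissible} if $z_{12}^La^r(z_1)a^r(z_2)=0$ for some $L$, $r$ and $a\in I$ with $\bar a(r)\ne0$. The next two lemmas produce admissible vectors.

\begin{lemm}\label{divfree}
Suppose there is $a\in I$ with $\bar a\neq0$ and $\bar a(r)(r)=0$ for all $r$. Then the admissible vectors span $\bQ^n$.
\end{lemm}

\begin{proof}
Choose a good $\xi$ such that $u=\bar a(\xi)$ and $u'=\bar a(-\xi)$ are nonzero and the polynomial $\eta\mapsto\bar a(\eta)(\xi)$ is nonzero. Put $p=a(\xi)$ and $q=a(-\xi)$. Note that $u(\xi)=u'(\xi)=0$.

\emph{Step 1: $[p,q]=0$.} The anchor kills all $[a(i\xi),a(j\xi)]$, so these brackets vanish for $i+j\ne0$. Let $y_j=[a(j\xi),a(-j\xi)]$. For $x\in R$ we have $[y_j,x]\in Z$. If $z=[y_j,x(s)]$ were nonzero, then $[y_j,x(s)z^{-1}]=1$ on the finite dimensional spaces $M_m$, which is impossible. So $y_j$ is a scalar, and it is polynomial in $j$. If $y_1\neq0$, then $y_j\ne0$ for some $j>1$. The second Weyl algebra then acts on every line $\bigoplus_iM_{m+i\xi}$, contradicting Bernstein's inequality.

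On such a line, $p$ is bijective on each generalized eigenspace of $pq$ with nonzero eigenvalue. These eigenspaces therefore have the same dimension in all degrees. So on each line $pq$ is annihilated by a monic polynomial of degree at most $2N$.

\emph{Step 2: a recurrence in the direction $\xi$.} Take $E\subseteq I$ from Lemma \ref{E}. On $E\cap Z$ the operator $\nu_p$ is multiplication by $-u$. Hence there is a finite set $\Omega\subset\bC$, containing $0$, such that all fields in $E\cap Z$ vanish at $r$ when $u(r)\notin\Omega$. Call $r$ \emph{generic} if $u(r)\notin\Omega$ and $u'(r)\ne0$. This condition is invariant under $r\mapsto r+\xi$. For generic $r$ and $b\in E$, the value $b(r)$ depends only on $\bar b$.

By \eqref{nu2}, $\nu_p$ and $\nu_q$ preserve $H\otimes\xi^\perp\subset\cW$. On this subspace and on the quotient by it, they lower the degree in the direction $\xi$. So they are simultaneously strictly triangular on $\bar E$.

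Fix generic $r,s$ and a line $M'=\bigoplus_iM_{m+i\xi}$. Let $\mathcal R=\bC[p,q,z_1^{\pm1},z_2^{\pm1}]$, with $p,q$ regarded as indeterminates, and let $Q=\bar E\otimes\bar E\otimes\mathcal R$. Define a linear map
$$\psi:Q\to\Hom(M',M),\qquad \bar b\otimes\bar c\otimes z_1^iz_2^jg(p,q)\mapsto b(r+i\xi)\,c(s+j\xi)\,g(p,q).$$
Define $\psi'$ in the same way with the factors $b$ and $c$ in the opposite order. By \eqref{local}, $\psi=\psi'$ on $z_{12}^KQ$, where $K$ depends only on $E$. Consider the ideal $\mathcal J=\{g\in\mathcal R\mid\psi(gz_{12}^KQ)=0\}$ and the elements
\begin{align*}
C_0&=pq,\\
C_1&=(p+u(r)z_1)(q+u'(r)z_1^{-1}),\\
C_2&=(p+u(s)z_2)(q+u'(s)z_2^{-1}),\\
C_3&=(p+u(r)z_1+u(s)z_2)(q+u'(r)z_1^{-1}+u'(s)z_2^{-1}).
\end{align*}
Let $g_0,g_1,g_2,g_3$ be the polynomials from Step 1 for the lines through $m$, $m+r$, $m+s$ and $m+r+s$.

Insert $g_2(pq)$ between $b$ and $c$ in $\psi$. The result is zero. By \eqref{nu1}, moving $pq$ to the right past $c$ replaces it by the $\mathcal R$-linear operator
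$$\big(p+z_2(u(s)+\nu_p)\big)\big(q+z_2^{-1}(u'(s)+\nu_q)\big),$$
acting on the second factor of $Q$. This operator is triangular with diagonal entries $C_2$. Taking the adjugate matrix gives $g_2(C_2)^\epsilon\in\mathcal J$, where $\epsilon=(\dim\bar E)^2$. The same argument gives $g_i(C_i)^\epsilon\in\mathcal J$ for all $i$: insert $g_0(pq)$ on the right, $g_3(pq)$ on the left, and $g_1(pq)$ in the middle of $\psi'$.

So the $C_i$ generate a subalgebra of $\mathcal R/\mathcal J$ of dimension at most $(2N\epsilon)^4$. It contains
$$C_3-C_2-C_1+C_0=u(r)u'(s)\,z_1/z_2+u(s)u'(r)\,z_2/z_1.$$
Therefore $\mathcal J$ contains a nonzero polynomial in $z_1/z_2$ of degree at most $2(2N\epsilon)^4$. Put $L=2(2N\epsilon)^4+K$. We conclude that for generic $r,s$, all $b,c\in E$ and all $v\in M$, the function
\begin{equation}\label{ep}
j\mapsto b(r+j\xi)\,c(s-j\xi)\,v
\end{equation}
is an exp-polynomial whose polynomial coefficients have degree less than $L$.

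\emph{Step 3: passing to another direction.} Choose a generic $r_0$ and $b_0\in E$ with $\bar b_0(r_0)\ne0$. Let $\eta$ satisfy $\bar a(\eta)(\xi)\ne0$, and let $|u(\eta)|$ and $|u'(\eta)|$ be so large that all points of $O=r_0+\bZ\xi+\bZ\eta$ are generic. Such $\eta$ span $\bQ^n$. Put $x=a(\eta)$ and $w=\bar a(\eta)$, so that $w(\eta)=0$ and $w(\xi)\neq0$.

For functions on $O\times O$, set $(\Delta F)(r,s)=F(r+\eta,s)-F(r,s+\eta)$. Let $F^i_{b,c}=\Delta^i\big(b(r)c(s)\big)$. By \eqref{nu1} and $w(\eta)=0$,
\begin{align*}
[x,F^i_{b,c}(r,s)]={}&w(r)F^i_{b,c}(r+\eta,s)+w(s)F^i_{b,c}(r,s+\eta)\\
&+F^i_{\nu_xb,c}(r+\eta,s)+F^i_{b,\nu_xc}(r,s+\eta).
\end{align*}
We claim that all the exp-polynomials $j\mapsto F^i_{b,c}(r+j\xi,s-j\xi)v$ have degree less than $L-i$. For $i=0$ this is \eqref{ep}. Assume it for $i$ and substitute $(r+j\xi,s-j\xi)$ in the displayed identity. It follows that $j\,w(\xi)F^{i+1}_{b,c}(r+j\xi,s-j\xi)v$ has degree less than $L-i$. This is the claim for $i+1$.

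Thus $F^L_{b,c}=0$. In particular $z_{12}^Lb_0^{r_0}(z_1)b_0^{r_0}(z_2)=0$, and $\eta$ is admissible.
\end{proof}

For the other case we use two facts about the Virasoro algebra, with generators $L_j$ and $L(z)=\sum L_jz^{-j}$. Consider a nonzero weight module with weights in one coset of $\bZ$, multiplicities at most $N$ and scalar central charge. Then the central charge is zero \cite{Ma}, and $z_{12}^mL(z_1)L(z_2)=0$ for some $m$ depending only on $N$ \cite[Corollary 3.7]{BF}.

\begin{lemm}\label{witt}
If there is no field as in Lemma \ref{divfree}, the admissible vectors still span $\bQ^n$.
\end{lemm}

\begin{proof}
The divergence $e\mapsto e(r)(r)$ embeds $\bar I$ in $H$, so $I$ has rank one. Choose $a\in I$ with $\bar a\ne0$ which is a multiple of a linear function. Then $a(0)=0$ and $\bar a(0)=0$. Multiply $f$ by a suitable polynomial so that $fI\subseteq Ha$ and $\bar a(r)(r)$ divides $f$. We show that every good $\eta$ is admissible.

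Put $\delta(j)=\bar a(j\eta)(\eta)$. For $j\neq0$ we have $\delta(j)\ne0$, and $\fI_{j\eta}$ is spanned by $L_j=a(j\eta)/\delta(j)$. Through their action on $\bC[t^{\pm\eta}]$, the $L_j$ generate a central extension of $W_1$, which is a quotient of the Virasoro algebra. We have $a(j\eta)=\delta(j)L_j$ for all $j$, including $j=0$. So it suffices to show that a power of $z_{12}$ kills $L(z_1)L(z_2)$.

On a line $\bigoplus_jM_{m+j\eta}$, the central element and the operator $L_0-j$ commute with all $L_i$. Each joint generalized eigenspace has a filtration of length at most $N$ on whose quotients both act by scalars. The two facts above apply to these quotients. It remains to pass to extensions, which we do by a form of the quartic identity in \cite[Section 3]{BF}.

Suppose $z_{12}^mL(z_1)L(z_2)$ kills a submodule and its quotient, with $m\ge4$. Then $z_{12}^mz_{34}^mL(z_1)L(z_2)L(z_3)L(z_4)=0$. After multiplication by $\Phi=(z_{12}z_{13}z_{42}z_{43})^m$, the series $L(z_1),L(z_4)$ commute with $L(z_2),L(z_3)$. So $\Phi$ kills each of the four terms of
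$$\Xi=[L(z_1),L(z_4)]\,[L(z_2),L(z_3)].$$
Also $z_{14}^4\Xi=z_{23}^4\Xi=0$, and $\Phi\equiv z_{12}^{4m}$ modulo $z_{14},z_{23}$. Hence $\Xi$ is killed by a power of $z_{12}$ depending only on $m$. Now take coefficients in $z_3$ and $z_4$, and use $2L(z)=z^{-1}[L(z),L_1]-[L(z),L_0]$.
\end{proof}

The next step is a variant of Dong's lemma \cite[Lemma 3.2]{K}. For fixed $\eta$, write $a\sim b$ if there is $L$ with $z_{12}^La^r(z_1)b^s(z_2)=0$ for all $r,s$.

\begin{lemm}\label{dong}
If $\eta$ is admissible, there is an ideal $J_\eta\subseteq I$ with $\bar J_\eta\neq0$ such that $b\sim c$ for all $b,c\in J_\eta$.
\end{lemm}

\begin{proof}
Suppose $z_{12}^La^r(z_1)b^s(z_2)=0$ for one pair $r,s$. For $x\in R$ and $\gamma\in\Lambda$ put $\Xi=[x^\gamma(z_0),a^r(z_1)]\,b^s(z_2)$. Then
$$z_{12}^L\Xi=-z_{12}^La^r(z_1)[x^\gamma(z_0),b^s(z_2)].$$
By \eqref{local}, $\Xi$ is killed by $z_{12}^Lz_{02}^K$ and by $z_{01}^K$, with $K$ independent of $r,s,\gamma$. Therefore
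\begin{equation}\label{Xi}
z_{02}^{L+2K}\Xi=z_{12}^{L+2K}\Xi=0.
\end{equation}
By \eqref{local}, we may argue in the same way on the right factor.

Now let $a,r$ be as in the definition of admissibility, and take $c=[a(r),x]$ with $\bar x\ne0$. Then $\bar c\neq0$ by Lemma \ref{noncomm}. The constant term in $z_1$ of the first identity in \eqref{Xi}, used once on each factor, gives $c\sim c$. The constant term in $z_0$ of the second identity shows that $\sim$ is preserved by $[x(\gamma),\cdot\,]$ in either argument. It is also bilinear and preserved by multiplication by $H$. So we may take for $J_\eta$ the ideal generated by $c$.
\end{proof}

We can now form an $A$-cover in the sense of \cite{BF}. As in \cite{LYZ}, it is built from an ideal.

\begin{prop}\label{cover}
The module $M$ is a quotient of a cuspidal $A\fL$-module $\widehat M$.
\end{prop}

\begin{proof}
Choose linearly independent admissible vectors $\eta_1,\dots,\eta_n$. The ideal $J=\bigcap J_{\eta_i}$ contains $[J_{\eta_1},[J_{\eta_2},\dots]]$, so $\bar J\neq0$ by Lemma \ref{noncomm}. Take $E\subseteq J$ from Lemma \ref{E}.

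The space $\Hom(A,M)$ carries the compatible actions
$$(f\Psi)(f')=\Psi(ff'),\qquad(x\Psi)(f)=x\Psi(f)-\Psi(\rho(x)f).$$
Let $\widehat M$ be the span of the maps $\Psi_{a,r,v}:t^g\mapsto a(r+g)v$, where $a\in E$, $r\in\Lambda$ and $v\in M$. It is graded by $r+\deg v$. By \eqref{nu1}, for $x\in\fL_s$,
$$t^g\Psi_{a,r,v}=\Psi_{a,r+g,v},\qquad x\Psi_{a,r,v}=\Psi_{u_x(r)a+\nu_xa,\,r+s,\,v}+\Psi_{a,r,xv}.$$
So $\widehat M$ is an $A\fL$-module. Evaluation at $1$ is a nonzero homomorphism $\widehat M\to M$, hence it is surjective. In particular, $M$ is spanned by the vectors $b(s)v$ with $b\in E$.

By Lemma \ref{dong}, there is $L$ such that all functions $j\mapsto\Psi_{a,\,r+j\eta_i,\,b(s-j\eta_i)v}$ with $a,b\in E$ are polynomials of degree less than $L$. Hence $\widehat M$ is spanned by the $\Psi_{a,r,v}$ with $r$ in a fixed finite set. So it is cuspidal.
\end{proof}

We now drop the assumptions made at the start of this section.

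\begin{prop}\label{three}
For every simple cuspidal module $M$, one of the following holds.
\begin{itemize}
\item[(a)] $\fL$ acts commutatively, $\Lambda_Z$ has infinite index, and $M$ is free of rank one over $\bC[\Lambda_Z]$.
\item[(b)] $M$ is an $A'\fL$-module for some $\Lambda'$ of finite index.
\item[(c)] $M$ is a quotient of the module $\widehat M$ of Proposition \ref{cover}, whose anchor is polynomial.
\end{itemize}
\end{prop}

\begin{proof}
If $\Lambda_Z$ has finite index, (b) holds with $\rho=0$. Suppose it has infinite index. If $R=Z$, then (a) holds. If $R/Z$ has a nonzero abelian ideal $I/Z$, then $I$ is abelian by Lemma \ref{weyl}, and Proposition \ref{abelian} gives (b). Otherwise Lemma \ref{BDK} applies to $R/Z$. Its two alternatives give (b) by Proposition \ref{current} and (c) by Proposition \ref{cover}.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm1}.} In each case of Proposition \ref{three}, $M$ is a quotient of a module to which Proposition \ref{embed} applies. The statement for perfect $\fL$ is Proposition \ref{exp}.\qed

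\section{Classification of quasi-finite modules}

In this section we prove Theorem \ref{thm2}. We assume $R=[R,R]$ and take $d$, $E_1$ from Lemma \ref{gen}. Until the proof of Theorem \ref{thm2}, $M$ is a simple quasi-finite module that is not cuspidal. In particular $\fL v\ne0$ for all $v\ne0$.

Put $D(v)=\{r\mid\fL_rv=0\}$. Induction with \eqref{gen2} gives, for any basis of $\Lambda$,
\begin{equation}\label{balls}
\xi+B_{3d}\subseteq D(v)\ \Longrightarrow\ j\xi+B_{(j+2)d}\subseteq D(v)\quad(j\in\bN).
\end{equation}
Taking $\xi=0$ shows that $B_{3d}\not\subseteq D(v)$ for $v\neq0$.

We also need the following identity, obtained by moving $a$ and $a'$ to the right. If $a,a',b,b'\in\fL$ and $v$ is killed by $a$, $a'$, $[a,b']$, $[a,[a',b]]$ and $[a,[a',b']]$, then
\begin{equation}\label{four}
[a,b][a',b']v=aa'\,bb'v-[[a,[a',b]],b']v.
\end{equation}

\begin{lemm}\label{growth}
For every $K$ there is $j_K\in\bN$, depending only on $K$ and $\fL$, with the following property for every basis of $\Lambda$. If $0\neq v\in M_m$ and $\xi+B_{3d}\subseteq D(v)$, then $\dim M_{m'}>K$ for some $m'\in m-j_K\xi+B_{5d}$.
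\end{lemm}

\begin{proof}
Choose $k\in B_{3d}$ with $\fL_kv\neq0$. By \eqref{gen2} there are $w,w'\in E_0$ and $r\in B_d$ with $[w(r),w'(k-r)]v\ne0$. Put
$$F(j)=w(r+j\xi)\,w'(k-r-j\xi)\,v\in M_{m+k}.$$
By \eqref{balls}, $F(j)=0$ for $j\le-2$. For $j\geq1$ it equals $[w(r+j\xi),w'(k-r-j\xi)]v$, a nonzero polynomial in $j$ of degree at most $d$. So the least $j_1$ with $F(j_1)\neq0$ satisfies $-1\le j_1\le d+1$. Take a linear form $\phi$ with $\phi F(j_1)\ne0$. For any $p\in\bN$, the matrix $\big(\phi F(j_1+i-i')\big)_{0\le i,i'\le p}$ is triangular of rank $p+1$.

Put $p_2=p+5$ and $p_1=p_2+d+5$. In row $i$, expand $w$ and $w'$ by \eqref{gen1} with $\gamma=(p_1+i)\xi$ and $\gamma'=(p_2-i)\xi$. This writes $F(j_1+i-i')$ as a sum of terms $[a,b][a',b']v$. Here $a,a'$ do not depend on $i'$, and $b,b'$ are values of fields in $E_1$ at
$$r-e+(j_1-i'-p_1)\xi\quad\text{and}\quad k-r-e'+(i'-j_1-p_2)\xi,\qquad e,e'\in B_d.$$
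Modulo $B_{6d}$, the elements $a$, $a'$, $[a,b']$, $[a,[a',b]]$, $[a,[a',b']]$ have degrees $j\xi$ with $j$ equal to
$$p_1+i,\quad p_2-i,\quad p_1-p_2+i+i'-j_1,\quad p_2+j_1-i',\quad p_1+i'-j_1.$$
All these numbers are at least $4$. So the five elements kill $v$ by \eqref{balls}, and \eqref{four} applies.

The last term of \eqref{four} is a polynomial in $i'$ whose degree is bounded in terms of $E_1$. Hence every row, as a function of $i'$, lies in the span of these polynomials and of the coordinates of the functions $i'\mapsto bb'v$. This span does not depend on $i$. The vectors $bb'v$ have degrees in $m-(p_1+p_2)\xi+B_{5d}$. If $\mu$ is the largest dimension in these degrees, we get
$$p+1\le c_1+(\dim E_1)^2(2d+1)^{2n}\mu,$$
with $c_1$ depending only on $\fL$. Take $p$ large and $j_K=p_1+p_2$.
\end{proof}

The first parts of the next proof follow the usual pattern for Virasoro and Witt algebras \cite{Ma,LZ,MZ}. Lemma \ref{growth} replaces the use of Virasoro subalgebras there.

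\begin{prop}\label{half}
There is a surjective homomorphism $\ell:\Lambda\to\bZ$ such that $M\cong L(\ell,X)$ for a simple cuspidal $\fL_G$-module $X$.
\end{prop}

\begin{proof}
Fix $v\neq0$. Let $\Sigma$ be the set of $\theta\in\bR^n\setminus\{0\}$ such that $D(v)$ contains almost all lattice points of some open cone around $\theta$. Since $M$ is simple, $\Sigma$ does not depend on $v$. It is an open cone. By \eqref{gen2} it is closed under addition; note that $\theta,-\theta\in\Sigma$ would give $\fL v=0$.

For $m_0\in\Lambda$ put $c(m_0)=\dim E_0\cdot\sum_{e\in B_{3d}}\dim M_{m_0+e}$. If $\dim M_m>c(m_0)$, some nonzero vector in $M_m$ is killed by $\fL_r$ for all $r\in m_0-m+B_{3d}$. By \eqref{balls}, $m_0-m\in\Sigma$. In particular $\Sigma\ne\emptyset$, since $M$ is not cuspidal. So there is a real linear form $\ell$ that is positive on $\Sigma$, and
\begin{equation}\label{bound}
\dim M_m\le c(m_0)\quad\text{whenever }\ell(m)\ge\ell(m_0).
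\end{equation}

\emph{Step 1: $\ell$ is bounded above on $\Supp(M)$.} Choose $\xi\in\Lambda$ with $\xi+[-4d,4d]^n\subset\Sigma$, and let $\mathcal C$ be the closed convex cone spanned by this box. Put $S=\xi+B_{3d}$ and $\fL_S=\sum_{r\in S}\fL_r$. Let $0\ne v\in M_m$. We claim that $\fL_S^kv=0$ for large $k$.

For large $j$, the spaces $\fL_r$ with $r\in j\xi+\mathcal C$ kill $\sum_{e\in B_d}M_{m+e}$. Their sum is normalized by $\fL_S$. So they also kill every $v'=y_k\cdots y_1v$ with homogeneous $y_i\in\fL_S$. Write $\deg v'=m+\sigma$. For large $k$ we have $\sigma+B_{4d}\subseteq j\xi+\mathcal C$. For $r\in B_{3d}$ and $e\in B_d$, both $\fL_{r+\sigma+e}\fL_{-\sigma-e}$ and $\fL_{-\sigma-e}\fL_{r+\sigma+e}$ then kill $v'$. By \eqref{gen2}, $B_{3d}\subseteq D(v')$, so $v'=0$. This proves the claim.

Thus there is a nonzero vector of some degree $m_1$, with $\ell(m_1)\geq\ell(m)$, that is killed by $\fL_S$. Lemma \ref{growth} with $K=c(0)$ and \eqref{bound} give $\ell(m')<0$ for some $m'\in m_1-j_K\xi+B_{5d}$. This bounds $\ell(m)$ independently of $m$.

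\emph{Step 2: $\ell(\Lambda)$ is discrete.} Suppose it is dense, and let $s$ be the supremum of $\ell$ on $\Supp(M)$. By \eqref{bound}, there is $K$ with $\dim M_m\le K$ whenever $\ell(m)\geq s-1$. Put $\varepsilon=1/(3j_K+2)$. Choose a primitive vector with small positive value of $\ell$, complete it to a basis, and reduce the other basis vectors modulo it. In this way we get a basis for which $|\ell|<\varepsilon$ on $B_{5d}$.

Take $0\neq v\in M_m$ with $\ell(m)>s-\varepsilon$, and $\xi$ with $2\varepsilon<\ell(\xi)<3\varepsilon$. Then $\xi+B_{3d}\subseteq D(v)$. Lemma \ref{growth} gives $m'$ with $\dim M_{m'}>K$ and $\ell(m')>s-(3j_K+2)\varepsilon=s-1$. This is a contradiction.

Rescale so that $\ell(\Lambda)=\bZ$, and shift the grading so that $s=0$. By the PBW theorem, $X=\bigoplus_{m\in G}M_m$ is a simple $\fL_G$-module and $M\cong L(\ell,X)$. It is cuspidal by \eqref{bound}.
\end{proof}

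The algebra $\fL_G$ is polynomial but usually not perfect. So Proposition \ref{exp} does not apply to it, and we use the lower levels of $M$ instead.

\begin{prop}\label{top}
The module $X$ is a subquotient of a tensor module over $\fL_G$ given by an exp-polynomial pair with simple fibre.
\end{prop}

\begin{proof}
For $n=1$ there is nothing to prove, so let $n\ge2$. Fix $\gamma,\gamma'\in\Lambda$ such that $\ell(\gamma')$ and $\ell(\gamma-\gamma')$ exceed $2\max\ell(B_d)$.

First we show that, for $w,w'\in R$, $k\in G$ and homogeneous $v\in X$,
\begin{equation}\label{two}
F(s)=w(s)\,w'(k-s)\,v\ \text{ is an exp-polynomial in }s\in G.
\end{equation}
We may assume $w,w'\in E_0$. In $F(s+g)$, expand $w$ and $w'$ by \eqref{gen1} at $\gamma+g$ and $\gamma'-g$. The five elements required in \eqref{four} have degrees on which $\ell$ is positive, so they kill $v$. By \eqref{four}, the coordinates of $s\mapsto F(s+g)$ lie in the span of polynomials of bounded degree and of the coordinates of the functions
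$$s\mapsto b(s-\gamma-e)\,b'(k-s-\gamma'-e')\,v,\qquad b,b'\in E_1,\ e,e'\in B_d.$$
This span is finite dimensional and independent of $g$, which proves \eqref{two}.

Now apply Proposition \ref{three} to the $\fL_G$-module $X$.

\emph{Case (a).} Some $w(r)$ with $r\in G$ acts nontrivially on $X$, since otherwise $M$ would be trivial. It acts invertibly. So $s\mapsto w(s)w(2r-s)v$ is a nonzero exp-polynomial supported on a subgroup of infinite index. This is impossible, because its restriction to each line transversal to the subgroup has finite support.

\emph{Case (b).} Let $X$ be a module over $A'=\bC[G']$, with $G'$ of finite index, and let $V=X/\fm X$. For $w\in E_0$, $v\in X_m$, $g\in G$ and $s\in G'$, formula \eqref{gen1} gives
$$w(s+g)\,t^{-s}v=\sum a(\gamma+g+e)\,b(s-\gamma-e)\,t^{-s}v.$$
The vector $b(s-\gamma-e)t^{-s}v$ lies in the fixed space $M_{m-\gamma-e}$. Passing to $V$, we see that the functions
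$$s\mapsto\big(u_w(s+g)(m-s)+T_w(s+g)\big)\bar v\qquad(g\in G)$$
span a finite dimensional space. Replace $v$ by $t^{m'}v$ with $m'\in G'$ and subtract. This shows that $u_w$ is exp-polynomial on each coset of $G'$, hence on $G$. The same then follows for $T_w$.

\emph{Case (c).} Here the anchor is polynomial. Identify $V=\widehat X/\fm\widehat X$ with $\widehat X_0$, so that $T_w(g)=t^{-g}w(g)$. For $\Psi=\Psi_{a,r,v}\in\widehat X_0$ and $j\in G$,
$$(T_w(g)\Psi)(t^j)=w(g)\,a(r+j-g)\,v-u_w(g)(j-g)\,\Psi(t^j).$$
By \eqref{two} this is an exp-polynomial in $g$. Finitely many $t^j$ separate the elements of $\widehat X_0$, so $T_w$ is exp-polynomial.

In cases (b) and (c), Proposition \ref{embed} completes the proof.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm2}.} Every simple quasi-finite module is in the list, by Theorem \ref{thm1} and Propositions \ref{half} and \ref{top}. The modules in (1) are clearly quasi-finite. For those in (2) we recall the argument of \cite{BB,BZ}.

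Let $\widetilde X=\Gamma(\rho,V)$ be exp-polynomial. If $X$ is a subquotient of $\widetilde X$, then $L(\ell,X)$ is a subquotient of $L(\ell,\widetilde X)$. Fix $m$ with $\ell(m)=-i<0$. The space $L(\ell,\widetilde X)_m$ is spanned by finitely many families
$$y(g)=b_1(r_1+g_1)\cdots b_p(r_p+g_p)\big(v\otimes t^{m-\sum(r_j+g_j)}\big),\qquad g\in G^p,$$
with $b_j\in E_0$ and $\ell(r_j)<0$. Apply a product $P$ of homogeneous elements with positive values of $\ell$ adding up to $i$. By \eqref{poly}, the coordinates of $Py(g)$ in $V$ lie in a finite dimensional space of exp-polynomials in $g$ that does not depend on $P$. A vector of degree $m$ killed by all such $P$ is zero. Hence each family spans a finite dimensional space.\qed

\section{Examples}

We end with some families to which the theorems apply.

\begin{exam}\rm
Let $\fg$ be any finite dimensional perfect Lie algebra, not necessarily semisimple. The algebra $\fg\otimes A$ and its universal central extension are perfect and polynomial. For $\rho=0$, the module $\Gamma(0,V)$ is the loop module of a finite dimensional module $V$. Tensor products of evaluation modules at distinct points show that exponentials cannot be avoided when $\rho=0$.
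\end{exam}

\begin{exam}\rm
Let $\dot\fg$ be a finite dimensional Lie algebra, $d:\mathfrak{gl}_n\to\mathrm{Der}\,\dot\fg$ a homomorphism, and $\mathfrak d\subseteq\fh$ any subspace. Let $\fL=A\mathfrak d\ltimes(\dot\fg\otimes A)$, with
$$[t^r\partial_u,x\otimes t^s]=\big(u(s)x+d(r\otimes u)x\big)\otimes t^{r+s}.$$
Theorem \ref{thm1} applies with no condition on $d$, and Theorem \ref{thm2} applies whenever $\fL$ is perfect. For $n=1$ and $\mathfrak d=\fh$, these are the untwisted Lie algebras of \cite{LYZ}. For the natural anchor, $\fL^\rho$ is then the direct sum of $(t-1)W_1\ltimes(\dot\fg\otimes A)$ and a central line. So the tensor modules with simple fibre are their modules $\Gamma(V,\lambda)$. For $n>1$ and $\dim\mathfrak d=1$, the family contains the centerless higher rank analogues of the twisted Heisenberg--Virasoro algebra, of $W(2,2)$ and of the affine-Virasoro algebras.
\end{exam}

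\begin{exam}\rm
Let $\omega$ be a complex skew form on $\Lambda$ and let $\chi\in\fh$, with $\omega\wedge\chi=0$ and $(\omega,\chi)\ne0$. The bracket
$$[e_r,e_s]=\big(\omega(r,s)+\chi(s-r)\big)e_{r+s}$$
defines a polynomial Lie algebra with anchor $u_{e_r}=\omega(r,\cdot\,)+\chi$. Its derived algebra is perfect by the proof of Lemma \ref{perfect}. For $\omega=0$ we get the solenoidal algebras \cite{BF2}. For $\chi=0$ we get all log-canonical Poisson brackets on the torus, including the degenerate and irrational ones. The remaining cases include the lattice algebras $W_\pi$ of Iohara and Mathieu \cite{IM}, whose cuspidal modules are the subject of \cite{BI}. Theorem \ref{thm2} covers all simple quasi-finite modules over these derived algebras, for all values of the parameters.
\end{exam}

\begin{exam}\rm
Let $R$ be any finite Lie conformal algebra in $n$ variables, and let $\fm_r\subset H$ be the maximal ideal of $r\in\Lambda$. Then $\bigoplus_rR/\fm_rR$ is a polynomial Lie algebra, and every polynomial Lie algebra is a quotient of one of these. The class thus contains the divergence-free vector fields along any linear foliation of the torus. It also contains all extensions of the algebras above by tensor modules with polynomial cocycles, whether split or not.
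\end{exam}

\end{document}
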